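\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\tp}{top}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathcal O}
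\newcommand{\N}{\mathcal N_p}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathbb F}
\newcommand{\del}{\partial}
\newcommand{\A}{\mathrm A}
\newcommand{\E}{\mathrm E}
\title[Maximal subalgebras of $\E_8$]{Infinitely many conjugacy classes of maximal subalgebras in the Lie algebra of type $\E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lie algebra of type $\E_8$ over an algebraically closed field of characteristic $5$ has infinitely many conjugacy classes of maximal subalgebras. Hence, for $p>3$, an exceptional Lie algebra has finitely many such classes if and only if $p$ is good. The new subalgebras form a one-parameter family. They are isomorphic to $\fsl_2\oplus\fsl_2$, they are not Lie algebras of subgroups, and they are separated by a Dynkin index with values in the Witt vectors of length two. We also classify the maximal subalgebras whose socle is a sum of classical simple Lie algebras: each one either belongs to the family or is the Lie algebra of a maximal connected subgroup.
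\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an exceptional simple algebraic group over an algebraically closed field $k$ of characteristic $p>0$, and let $\g=\Lie(G)$. For good $p$, Premet and Stewart \cite{PS19} classified the maximal subalgebras of $\g$, building on \cite{HS16,P17} and on the classification of maximal connected subgroups completed in \cite{LS04}. Their answer has two features in common with Dynkin's in characteristic zero. There are only finitely many conjugacy classes. Also, a maximal subalgebra whose socle is a sum of classical simple Lie algebras is always the Lie algebra of a subgroup. They point to bad characteristic as an open problem. There, Premet \cite{P17} and Purslow \cite{Pur} have found a number of isolated new maximal subalgebras.

We show that both features fail in the only bad case with $p>3$, and we determine exactly how the second one fails. In \S\ref{witt} we attach to each subalgebra $\s\cong\fsl_2$ of the Lie algebra of type $\E_8$ an \emph{index} $\iota(\s)$ in the ring $W_2(k)$ of Witt vectors of length two. When $\s$ comes from a subgroup, this is its Dynkin index modulo $p^2$. Multiplication by $p$ identifies $k$ with the maximal ideal of $W_2(k)$, and it turns out that the index can take any value in that ideal.

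\begin{theorem}\label{main}
Let $G$ be of type $\E_8$ and $p=5$. For every $\nu\in k$ there are commuting subalgebras $\s_\nu,\s'_\nu\cong\fsl_2$ of $\g$, of indices $5\nu$ and $5(3-\nu)$, whose sum $\m_\nu=\s_\nu\oplus\s'_\nu$ has the following properties.
\begin{itemize}
\item[(i)] $\m_\mu$ and $\m_\nu$ are $G$-conjugate if and only if $\mu=\nu$ or $\mu=3-\nu$.
\item[(ii)] $\m_\nu$ is a maximal subalgebra of $\g$ if and only if $\nu\notin\F_5$.
\item[(iii)] If $\nu\notin\F_5$, then $\m_\nu$ is not the Lie algebra of a smooth subgroup of $G$.
\end{itemize}
\end{theorem}

So no finite list of maximal subalgebras exists in this case. Together with \cite{PS19}, this settles the question of finiteness for all $p>3$.

\begin{cor}
Let $G$ be exceptional and $p>3$. Then $\g$ has finitely many $G$-conjugacy classes of maximal subalgebras if and only if $p$ is good for $G$.
\end{cor}

Recall that a simple Lie algebra is \emph{classical} if it is the derived algebra of the Lie algebra of an adjoint simple group, exceptional types included. Our second theorem says that the $\m_\nu$ are the only new maximal subalgebras built from such algebras.

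\begin{theorem}\label{class}
Let $G$ be of type $\E_8$ and $p=5$. Let $\m$ be a maximal subalgebra of $\g$ whose socle is a direct sum of classical simple Lie algebras. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $\m=\Lie(M)$ for a maximal connected subgroup $M$ of $G$;
\item[(ii)] $\m$ is $G$-conjugate to $\m_\nu$ for some $\nu\in k\setminus\F_5$.
\end{itemize}
\end{theorem}

The proofs need no computer. We realise $\g$ as a space of vector fields in three variables, on which the bracket is that of the special Lie algebra $S(3;\underline1)^{(1)}$ plus an explicit cocycle and terms of lower degree. The subalgebras $\m_\nu$ are deformations of the algebra spanned by the left and right invariant vector fields on the Frobenius kernel of $\SL_2$.

Several ingredients have earlier sources. Premet \cite[\S4]{P17} discovered the unusual centraliser of the nilpotent orbit $\A_4\A_3$. He built from it a $74$-dimensional maximal subalgebra, and identified the graded algebra of its Weisfeiler filtration with $S(3;\underline1)^{(1)}$. We reach that algebra through a different filtration, defined by a three-dimensional nil subalgebra of the kind found by Levy, McNinch and Testerman \cite{LMT}. The cocycle is the familiar Pontryagin cocycle on vector fields, and the index is a Chern--Simons expression. The family is analogous to the two commuting actions, at complementary levels, on chiral differential operators on a group \cite{AG,GMS}. The use of tilting modules follows Seitz \cite{Sei}, and the exponentiation argument in \S\ref{tame} adapts \cite[\S4.2]{PS19}.

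We do not classify the maximal subalgebras of $\g$ with other socles, and we do not treat $p=2,3$.

\section{Preliminaries}

From now on $G$ has type $\E_8$ and $p=5$. Centralisers in $G$ are taken with their reduced structure. We write $\g_x$ or $\fc(\cdot)$ for centralisers in $\g$, and $\n(\cdot)$ for normalisers. A cocharacter $\lambda$ defines a grading $\g=\bigoplus\g(\lambda,j)$, with highest degree $\tp(\lambda)$, and a parabolic subalgebra $\p(\lambda)=\bigoplus_{j\ge0}\g(\lambda,j)$. When $\lambda$ is understood we write $\g(j)$, $\g_{\ge j}$ and $\p$, and $z_j$ is the component of $z$ in $\g(j)$.

\subsection{Two invariants}\label{witt}
Let $\tilde\g$ be the Chevalley Lie algebra of type $\E_8$ over $W_2(k)$. Let $\kappa$ be its unimodular invariant form, normalised so that coroots have square length $2$. A tilde denotes a lift from $\g$ to $\tilde\g$. For $c\in k$, the element $5c\in W_2(k)$ is well defined. If $x,y,z\in\g$ commute pairwise, define $\omega(x,y,z)\in k$ by
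\[
\kappa([\tilde x,\tilde y],\tilde z)=5\,\omega(x,y,z).
\]
This is alternating and independent of the lifts. It is $G$-invariant because elements of $G$ lift to $W_2(k)$. For an $\fsl_2$-triple $(e,h,f)$ in $\g$ put
\begin{equation}\label{iota}
\iota(e,h,f)=\tfrac12\kappa(\tilde h,\tilde h)+2\kappa(\tilde e,\tilde f)-\kappa([\tilde h,\tilde e],\tilde f)\in W_2(k).
\end{equation}

\begin{lemma}\label{index}
\begin{itemize}
\item[(i)] $\iota(e,h,f)$ depends only on the $G$-conjugacy class of the subalgebra $\s$ spanned by $e,h,f$. We denote it by $\iota(\s)$.
\item[(ii)] If $h=\mathrm d\lambda(1)$ and $e\in\g(\lambda,2)$ for a cocharacter $\lambda$, then $\iota(\s)=\frac12\kappa(\lambda,\lambda)\in\mathbb Z/25$.
\item[(iii)] If $(e,h,f)$ and $(e',h',f')$ are commuting triples with $h,h'$ toral, then the index of $(e+e',h+h',f+f')$ is the sum of their indices.
\end{itemize}
\end{lemma}

\begin{proof}
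(i) Adding $5w$ to $\tilde h$, $\tilde e$ or $\tilde f$ changes \eqref{iota} by $5\kappa(w,r)$, where $r$ is $h-[e,f]$, $2f-[f,h]$ or $2e-[h,e]$. In each case $r=0$. The first two terms of \eqref{iota} come from the Casimir tensor of $\fsl_2$, and the last from a generator of $\Lambda^3\fsl_2$. So $\iota$ is invariant under $\mathrm{PGL}_2(W_2(k))$, which maps onto $\mathrm{Aut}(\fsl_2)$. It is also $G$-invariant.

(ii) Lift $\lambda$, and take $\tilde h=\mathrm d\lambda(1)$ and $\tilde e$ of degree $2$.

(iii) The elements $h,h'$ lie in the Lie algebra of a maximal torus, so their joint eigenspaces lift to an $\F_5^2$-grading of $\tilde\g$. Take $\tilde e,\tilde f,\tilde e',\tilde f'$ homogeneous, $\tilde h=[\tilde e,\tilde f]$ and $\tilde h'=[\tilde e',\tilde f']$. The mixed terms of nonzero degree vanish, and the others add up to $-\kappa(\tilde h,\tilde h')$. By the Jacobi identity,
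\[
\kappa(\tilde h,\tilde h')=\kappa([\tilde f',\tilde e],[\tilde f,\tilde e'])+\kappa([\tilde e,\tilde e'],[\tilde f,\tilde f']).
\]
This is zero, since all four brackets are divisible by $5$.
\end{proof}

\subsection{The restricted nullcone}\label{null}
Let $\N=\{x\in\g\mid x^{[5]}=0\}$. By \cite{UGA} (see also \cite{St}), $\N$ is the closure of the orbit $\OO$ with label $\A_4\A_3$. It consists of the orbits whose labels involve only $\A_1,\dots,\A_4$ and $\mathrm D_4(\mathrm a_1)$.

Let $0\ne e\in\N$, and let $L$ be the Levi subgroup named by its label. Map $\SL_2$ to $L$, using $\mathrm{Sym}^n$ on a factor $\A_n$ and $\mathrm{Sym}^4\oplus\mathrm{Sym}^2$ on a factor $\mathrm D_4$. We may assume that $e$ is the image of the standard nilpotent element. Let $U_e$ be the image of the upper unitriangular group, $\tau$ the diagonal cocharacter, and $h_\tau=\mathrm d\tau(1)$. The weighted Dynkin diagrams in \cite[\S13.1]{Car} give $\tp(\tau)\le7$, with the following exceptions:
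\[
\begin{array}{c|ccc}
\text{label}&\A_4,\ \A_4\A_1,\ \A_4\A_1^2&\A_4\A_2,\ \A_4\A_2\A_1&\A_4\A_3\\\hline
\tp(\tau)&8&8&9\\
\dim\g(\tp(\tau))&1&3&2
\end{array}
\]

As an $L$-module, $\g$ is the direct sum of $\Lie(L)$ and tensor products of minuscule modules. In turn, $\Lie(L)$ is a direct sum of a central ideal and copies of $\mathfrak{gl}_5$, $\mathfrak{so}_8$ and $\fsl_n$ with $n\le4$; see \cite[\S5.1]{PS19}. On restriction to $\SL_2$, each of these is a direct summand of a sum of tensor products of simple modules $\mathsf L(m)$ with $m\le4$. Hence $\g$ is a direct sum of indecomposable tilting modules $\mathsf T(m)$ with $m\le9$.

We recall their structure \cite[II.E]{Jan}, \cite{Sei}. For $m\le4$ we have $\mathsf T(m)=\mathsf L(m)$. For $5\le m\le 9$, the element $e$ has two Jordan blocks of size $5$ on $\mathsf T(m)$, and its kernel has weights $m$ and $8-m$. The socle of $\mathsf T(8)$ is trivial, and $\mathsf T(9)=\mathsf L(4)\otimes\mathsf L(1)^{[1]}$. This gives the following facts, with gradings taken with respect to $\tau$.
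\begin{itemize}
\item[(N1)] If $e\notin\OO$, then $\g_e\subset\p$. If $e\in\OO$, then $\dim\g_e=50$ and $\g_e=V\oplus(\g_e\cap\p)$, where $V=\g_e(-1)$ has dimension $2$.
\item[(N2)] By duality, $[e,\g(j)]=\g(j+2)$ for $j\ge0$. So, if $\tilde e$ has degree $2$, every $z\in\g_e\cap\p$ has a lift commuting with $\tilde e$. In particular $\omega(e,z,\cdot)=0$ for such $z$.
\item[(N3)] $U_e$ acts by operators $\sum_js^jX_j$, where $X_j$ has degree $2j$ and $X_j=(\ad e)^j/j!$ for $j\le4$. If $e\in\OO$, then $X_5$ maps $V$ onto $\g(9)$.
\item[(N4)] For $z\in\g_e(j)$ with $j\ge1$, there is $g\in G_e$ such that $\Ad g-1-\ad z$ raises degrees by more than $j$.
\end{itemize}
For (N4), take a product of root elements with leading term $z$ and correct it degree by degree using (N2).

Suppose $e\in\OO$. By (N2), the centraliser of $e$ in the parabolic subgroup $P(\tau)$ has Lie algebra $\g_e\cap\p$, of dimension $48$. By \cite[Table~22.1.1]{LS12}, $G_e$ has dimension $48$ and reductive part of type $\A_1$. Thus $G_e^\circ\subset P(\tau)$, and $\g_e(0)=\Lie(C)$ for a subgroup $C\subset G_e$ of type $\A_1$ centralising $\tau$.

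\section{A realisation of $\g$ by vector fields}

\subsection{The subalgebra $E$}
Fix $e_3\in\OO$, with $L,\tau,V,C$ as above. The torus $T=\tau(k^\times)Z(L)^\circ$ has dimension $2$ and is a maximal torus of $N_G(ke_3)$. Its subtorus $Z(L)^\circ\subset C$ is the image of a fundamental coweight $\varpi$. The two summands $\mathsf T(9)$ lie in $\g(\varpi,\pm1)$, which are $k^4\otimes\Lambda^2k^5$ and its dual. So $\varpi$ has weights $\pm1$ on $V$, and $C\cong\SL(V)$.

Choose a basis $e_1,e_2$ of $V$ consisting of $T$-weight vectors. Put $E=\langle e_1,e_2,e_3\rangle$, and let $\epsilon_j$ be the weight of $e_j$. Then $\epsilon_1+\epsilon_2+\epsilon_3=0$. We denote cocharacters of $T$ by their triples of weights on $E$, so that $\tau=(-1,-1,2)$. By (N1), $E$ is abelian and contained in $\N$.

\begin{lemma}\label{E}
\begin{itemize}
\item[(i)] $\omega_0:=\omega(e_1,e_2,e_3)$ is nonzero.
\item[(ii)] Every element of $\SL(E)$ is induced by an element of $N_G(E)$.
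\item[(iii)] $\fc(E)=E$ and $\n(E)=\fl\ltimes E$, where $\fl$ is $T$-stable and acts faithfully on $E$ as $\fsl(E)$.
\item[(iv)] $\frac12\kappa(\lambda,\lambda)=5\sum_j\lambda_j^2$ for every cocharacter $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The homomorphism $\SL_2\to L$ is defined over the full Witt ring $W(k)$, and we work over that ring. Let $\tilde e,\tilde f$ be the images of the standard nilpotent elements. In characteristic zero, $\tilde f\tilde e$ acts on the weight $-1$ space of the simple module of odd highest weight $m$ by $((m+1)/2)^2$. For the weights that occur, this is a unit unless $m=9$, which occurs twice. So $\ad\tilde f\ad\tilde e$ has determinant of valuation $4$ in degree $-1$.

The Weyl element interchanges $\tilde e$ and $-\tilde f$. Hence the alternating form $\kappa([\tilde e,\cdot],\cdot)$ in degree $-1$ has determinant of valuation $2$. Its radical modulo $5$ is the plane $V$, so $\omega_0\ne0$.

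(ii) By (i), (N1) and (N2), we have $e_1\in\OO$. Since $T$ normalises $ke_1$, conjugacy of maximal tori gives $g\in N_G(T)$ with $g(ke_3)=ke_1$. The vectors $e_2,e_3\in\g_{e_1}$ are homogeneous for $\tau_1=g\tau g^{-1}$. By (i) and (N2) their degrees are negative, so they span $gV$. Thus $gE=E$. The groups $C$ and $gCg^{-1}$ together induce $\SL(E)$.

(iii) We have $\tau_1=(2,-1,-1)$, and there is a similar cocharacter $\tau_2$ for $e_2$. By (N1), a weight vector in $\fc(E)\setminus E$ has nonnegative degree for each of $\tau_1,\tau_2,\tau$. These cocharacters sum to zero, so the vector lies in $\g_{e_3}(0)=\fsl(V)$. It commutes with $V$, so it is zero, a contradiction. Hence $\fc(E)=E$.

The image of $\n(E)$ in $\mathfrak{gl}(E)$ contains $\fsl(E)$. It is no larger, because an element of weight zero commuting with $e_3$ is traceless on $V$. Let $\fl$ be the sum of the weight spaces of $\n(E)$ whose weights lie in the lattice spanned by the $\epsilon_i-\epsilon_j$.

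(iv) The Dynkin index of $\A_4\A_3$ is $20+10=30$. So the formula holds for $\tau_1,\tau_2,\tau$, and these three values determine the quadratic form.
\end{proof}

\subsection{The bracket}\label{model}
Let $W=W(3;\underline1)$ be the derivation algebra of $k[x_1,x_2,x_3]/(x_1^5,x_2^5,x_3^5)$. We write its bracket as $\{\cdot,\cdot\}$. Let $T$ act so that $\del_j$ has weight $\epsilon_j$ and $x_j$ has weight $-\epsilon_j$. The monomial $x^\alpha\del_j$ has \emph{partial degrees} $d_i=\alpha_i-\delta_{ij}$ and \emph{degree} $d_1+d_2+d_3$. Two monomials have the same weight exactly when their triples $(d_1,d_2,d_3)$ differ by a multiple of $(1,1,1)$. The \emph{leading term} of a field is its component of highest degree.

The divergence-free fields form a space of dimension $251$. In it, the weights $5\epsilon_j$ occur once each, on $x_1^4x_2^4\del_3$ and its permutations. The other weight spaces make up the $248$-dimensional algebra $\cS=S(3;\underline1)^{(1)}=\bigoplus_{d=-1}^{10}\cS_d$, spanned by the cross products $\nabla x_j\times\nabla g$; see \cite[\S4.2]{Str}. As $\SL_3$-modules, $\cS_1$ and $\cS_2$ have the characters of the Weyl modules of highest weights $(2,1)$ and $(3,1)$, up to duality. The first weight lies in the closure of the lowest alcove, so $\cS_1$ is simple, also over $\fsl_3$. For $X=\sum X_i\del_i$ and $Y=\sum Y_i\del_i$, put
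\[
c(X,Y)=\sum_{i,j}\nabla(\del_jX_i)\times\nabla(\del_iY_j).
\]

\begin{prop}\label{real}
One can identify $\g$, $T$-equivariantly, with a subspace of $W$ so that the following hold.
\begin{itemize}
\item[(i)] $e_j=\del_j$, and $[e_j,X]=\{\del_j,X\}$ for all $X\in\g$.
\item[(ii)] $[X,Y]-\{X,Y\}$ has degree less than $\deg X+\deg Y$ for all $X,Y\in\g$.
\item[(iii)] The leading terms of the elements of $\g$ span $\cS$.
\item[(iv)] There is $\hbar\in k$ such that, for all homogeneous $X,Y\in\g$,
\[
[X,Y]=\{X,Y\}+\hbar\,c(X,Y)+(\text{terms of degree}\le\deg X+\deg Y-6).
\]
\end{itemize}
\end{prop}

\begin{proof}
Choose a $T$-equivariant projection $\pi\colon\g\to E=\langle\del_1,\del_2,\del_3\rangle$, and send $z\in\g$ to
\[
\sum_{0\le\alpha_j\le4}\frac{x^\alpha}{\alpha!}\,\pi\big((\ad e_1)^{\alpha_1}(\ad e_2)^{\alpha_2}(\ad e_3)^{\alpha_3}z\big).
\]
This map satisfies (i). Its kernel is $E$-stable and meets $\fc(E)=E$ trivially, so it is zero. Part (ii) follows by induction on $\deg X+\deg Y$, on applying the $\del_j$ to the difference.

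The leading terms therefore span a graded subalgebra of $W$, whose degree $0$ part is $\fsl_3$ by Lemma~\ref{E}(iii). By induction on the degree it is divergence-free. The weights $5\epsilon_j$ do not occur in $\g$, because $\tp(\tau)=9$. Comparing dimensions gives (iii).

The subspace $\g^{\le2}$ of elements of degree at most $2$ does not depend on $\pi$, and is $\fl$-stable. Modulo the root lattice of $\fl$, only its layer $\cS_2$ has weights congruent to those of $E$. The Casimir eigenvalue for highest weight $(i,j)$ is proportional to $i^2+ij+j^2+3i+3j$. This is $4$ for $E$ and $25=0$ for $\cS_2$. So $E$ is an $\fl$-direct summand of $\g^{\le2}$, and we choose $\pi$ to be $\fl$-equivariant on $\g^{\le2}$. Then $[X,Y]=\{X,Y\}$ for $X\in\fl$ and $Y\in\g^{\le2}$, by induction on $\deg Y$.

In (iv), weights show that only degrees congruent to $\deg X+\deg Y$ modulo $3$ occur. All the operations involved obey the Leibniz rule for the $\del_j$. So it suffices to prove $\pi([X,Y])=\hbar\,c(X,Y)$ when $\deg X+\deg Y=2$. In degrees $(-1,3)$ and $(0,2)$ both sides vanish. In degree $(1,1)$, both $\pi([\cdot,\cdot])$ and $c$ are $(\fl,T)$-equivariant maps $\cS_1\otimes\cS_1\to E$, and $c\ne0$. The source is generated by the product of a highest and a lowest weight vector, and the weight spaces of $E$ are lines. Hence the first map is a multiple of the second.
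\end{proof}

The lower terms of a weight vector of $\g$ have all three partial degrees smaller by the same positive integer than those of its leading term. Every monomial has $d_i\ge-1$ and $d_1+d_2\ge-1$. We shall use the following consequences.
\begin{itemize}
\item[(R1)] Each partial degree, taken as the maximum over monomials, is subadditive under $[\cdot,\cdot]$.
\item[(R2)] $\g$ contains all elements of $\cS$ having degree $\le2$, or $d_1+d_2\le1$, or some $d_i=-1$.
\item[(R3)] In Proposition~\ref{real}(iv) the last terms vanish if the degrees of $X$ and $Y$ add up to at most $4$, or if their values of $d_1+d_2$ add up to at most $2$.
\item[(R4)] Put $F=\langle\del_1,\del_2\rangle$ and $\fb=k[x_3]F$. Then $\fc(F)=k\del_3\oplus\fb$, and $\fb$ is an abelian ideal of $\fc(F)$.
\item[(R5)] $\g_{e_3}$ consists of all elements of $\cS$ independent of $x_3$; both spaces have dimension $50$. Deleting the $\del_3$-component defines a homomorphism $z\mapsto\bar z$ from $\n(ke_3)=kh_\tau\oplus\g_{e_3}$ to $W(2;\underline1)$, and $[z,e_3]=(\operatorname{div}\bar z)\,e_3$.
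\end{itemize}
The homomorphism in (R5) is restricted, since its image has zero centraliser.

\begin{lemma}\label{gen}
A subalgebra $\h$ properly containing $\n(E)$ is equal to $\g$.
\end{lemma}

\begin{proof}
Let $\h'\subset\cS$ be the span of the leading terms of $\h$. By differentiation $\h'$ meets $\cS_1$, so it contains $\cS_1$. Bracketing with $x_1^2\del_1-2x_1x_2\del_2$ and $x_1^2\del_1-2x_1x_3\del_3$ multiplies $x_1^ix_2^j\del_3$ by $(i-2j)x_1$ and $(i+2)x_1$ respectively. For $i,j\le3$ these do not both vanish. By symmetry, $\h'$ contains $x_2^4x_3^3\del_1$ and $x_1^4x_3\del_2$, whose bracket is a nonzero element of $\cS_{10}$. This three-dimensional space is a simple $\fl$-module, and it generates $\cS$ under differentiation. So $\h'=\cS$.
\end{proof}

\section{The subalgebras $\m_\nu$}

\subsection{Construction}\label{constr}
Put $y=1+x_3$, so that $y^5=1$. For $a,b\in k$ define
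\begin{equation}\label{def}
\begin{aligned}
h_1&=-2x_1\del_1+2y\del_3,&\qquad f_1&=-x_1^2\del_1+2x_1y\del_3+ay^4\del_2,\\
h_2&=-2x_2\del_2+2y\del_3,& f_2&=-x_2^2\del_2+2x_2y\del_3+by^4\del_1.
\end{aligned}
\end{equation}
These lie in $\g$ by (R2). The $h_i$ are toral elements of $\Lie(T)+E$, so they act on $\g$ as they do on $W$. It follows at once that each $(e_i,h_i,f_i)$ is an $\fsl_2$-triple, and that the two triples commute except possibly for the pair $f_1,f_2$. We have $\{f_1,f_2\}=2(a-b)y^5\del_3$ and $c(f_1,f_2)=4\del_3$. By (R3),
\begin{equation}\label{ff}
[f_1,f_2]=\big(2(a-b)y^5+4\hbar\big)\del_3.
\end{equation}
So we set $b=a+2\hbar$. The triples then span commuting subalgebras $\s$ and $\s'$.

\begin{prop}\label{indices}
We have $\hbar\ne0$. If $\nu=3-a/\hbar$, then $\iota(\s)=5\nu$ and $\iota(\s')=5(3-\nu)$.
\end{prop}

\begin{proof}
Take lifts of $e_1,e_2,e_3$ that are weight vectors. Take $\tilde h_1=\mathrm d\lambda(1)+2\tilde e_3$, where $\lambda=(2,0,-2)$. Then $\frac12\kappa(\tilde h_1,\tilde h_1)=40$ by Lemma~\ref{E}(iv). Also
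\[
2\tilde e_1-[\tilde h_1,\tilde e_1]=-2[\tilde e_3,\tilde e_1]
\]
is divisible by $5$ and has weight $-\epsilon_2$. The component of $f_1$ of weight $\epsilon_2$ is $ae_2$. This and the same calculation for $\s'$ give
\[
\iota(\s)=40-5\,(2a\omega_0),\qquad\iota(\s')=40+5\,(2b\omega_0).
\]
Now consider the triple $(e_1+f_2,\,h_1-h_2,\,f_1+e_2)$. For $\mu=(2,-2,0)$ we have $h_1-h_2=\mathrm d\mu(1)$ and $e_1+f_2\in\g(\mu,2)$. By Lemma~\ref{index}, its index is equal both to $40$ and to $\iota(\s)+\iota(\s')$. Since $b-a=2\hbar$, we get $8+4\hbar\omega_0=0$ in $k$. Thus $2\hbar\omega_0=1$, and the proposition follows.
\end{proof}

We write $\s_\nu=\s$, $\s'_\nu=\s'$ and $\m_\nu=\s\oplus\s'$. Note that $\nu\in\F_5$ if and only if $a\in\F_5\hbar$, if and only if $b\in\F_5\hbar$.

\subsection{Maximality}
Our formulas are invariant under the \emph{mirror symmetry} which exchanges the indices $1$ and $2$, exchanges $a$ and $b$, and replaces $\hbar$ by $-\hbar$. We denote mirror images by primes. For $j\in\mathbb Z/5$ put
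\begin{gather*}
v_j=y^j\del_1,\qquad A_j=y^{j+1}\del_3-(j+1)x_1y^j\del_1,\\
z=x_2\del_1,\qquad w=3x_1^3\del_1+x_1^2y\del_3+ax_1y^4\del_2.
\end{gather*}
All these lie in $\g$, and (R3) applies to every bracket below. The cocycle $c$ does not contribute to the following relations:
\begin{gather}
[v_j,f_1]=2A_j,\qquad[A_i,v_j]=(i+j+1)v_{i+j},\qquad[A'_i,v_j]=jv_{i+j},\label{easy}\\
P:=[z,f_1]=x_2h_1-av_4.\notag
\end{gather}
We need four brackets to which it does contribute. Put $Q=[P,f_1]$. Direct differentiation gives
\[
\begin{array}{c|c|c}
(X,Y)&\{X,Y\}&c(X,Y)\\\hline
(f_1,A_2)&av'_1&-v'_1\\
(f_2,w)&ab\,v'_3+4\hbar x_1\del_3&(3a-b)v'_3+x_1\del_3\\
(P,f_1)&-2x_2f_1-ay^4h_1-2a\del_3&2\del_3\\
(Q,f_1)&(a^2+3a\hbar)v'_3+4\hbar x_1\del_3&av'_3+x_1\del_3
\end{array}
\]
Therefore
\begin{equation}\label{hard}
\begin{gathered}
{}[f_1,A_2]=(a-\hbar)v'_1,\qquad[f_2,w]=(a-2\hbar)(a+\hbar)v'_3,\\
[[[z,f_1],f_1],f_1]=a(a-\hbar)v'_3.
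\end{gathered}
\end{equation}

\begin{prop}\label{max}
If $\nu\notin\F_5$, then $\m_\nu$ is a maximal subalgebra of $\g$.
\end{prop}

\begin{proof}
Let $\h$ be a subalgebra properly containing $\m=\m_\nu$. The elements $e_1,e_2$ commute and act nilpotently. So there is a common eigenvector $X\in\h\setminus\m$ of $h_1,h_2$ such that $m_i=[e_i,X]\in\m$ for $i=1,2$.

The element $[e_2,m_1]=[e_1,m_2]$ lies in $\s\cap\s'=0$. After changing $X$ by an element of $\m$, we may therefore assume that $m_1\in kf_1+ke_2$ and $m_2\in kf_2+ke_1$. The pairs $(m_1,m_2)$ for $w,w',z,z'$ are $(f_1,0)$, $(0,f_2)$, $(0,e_1)$, $(e_2,0)$. By (R4), $X$ is modulo $\m$ a combination of the thirteen vectors
\[
\del_3,\quad z,\ z',\quad w,\ w',\quad v_j,\ v'_j\quad(1\le j\le4).
\]
The eigenvalues of $(h_1,h_2)$ on $\del_3,z,w,v_j$ are $(3,3)$, $(2,3)$, $(1,0)$, $(2+2j,2j)$, and mirror images have the transposed pairs. These thirteen pairs are distinct, so $\h$ contains one of the thirteen vectors.

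We claim that $\del_3\in\h$. All scalars in \eqref{hard} and in its mirror image are nonzero. So $\h$ contains $\del_3$, or some $v_j$ or $v'_j$ with $j\ne0$. By symmetry, assume $v_j\in\h$. By \eqref{easy}, $\h$ contains $A_j$ and $(2j+1)v_{2j}$. Thus $v_3\in\h$ implies $v_1\in\h$, and $v_1\in\h$ implies $v_2\in\h$. If $v_2\in\h$, then $v'_1\in\h$ by \eqref{hard}. Then $v'_2$ and $A'_2$ lie in $\h$, and so does $[A'_2,v_2]=2v_4$. Finally, if $v_4\in\h$, then $\del_3=A_4\in\h$. This proves the claim.

Since $a\ne0$, differentiating $f_1$ two and three times with respect to $x_3$ gives $v'_2,v'_1\in\h$. Hence $4v'_3=[A'_1,v'_2]\in\h$. As $[\del_3,f_1]=2x_1\del_3+4av'_3$, we find that $\h$ contains $x_1\del_3$ and $x_3\del_2$. It contains their mirror images too, and these four fields generate $\fl$. So $\h$ properly contains $\n(E)$, and $\h=\g$ by Lemma~\ref{gen}.
\end{proof}

\begin{prop}\label{nonmax}
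If $\nu\in\F_5$, then $\m_\nu$ is not maximal.
\end{prop}

\begin{proof}
If $a=2\hbar$ or $a=4\hbar$, then $w$ centralises $\s'$ by \eqref{hard}. So $\m_\nu$ is properly contained in the proper subalgebra $\s'+\fc(\s')$. The mirror image of this argument covers $a=\hbar$. There remain $a=0$ and $b=0$, and by symmetry we take $a=0$.

Let $\fd=k[x_2]\del_1$. This is the space of elements of $\g$ with $d_1=-1$ on which $h_1$ has eigenvalue $2$. Since $f_1$ has $d_1=1$ and $\g_{e_1}$ has $d_1\le0$, (R1) gives
\[
[\fd,\fd]=0,\qquad[\fd,[f_1,\fd]]\subset\fd,\qquad[\fc(\s),\fd]\subset\fd.
\]
We have $[f_2,x_2^j\del_1]=-jx_2^{j+1}\del_1$, so $z$ generates the $\s'$-module $\fd$. By \eqref{hard}, $(\ad f_1)^3$ kills $z$, hence all of $\fd$. So the $\s$-module $M$ generated by $\fd$ is a sum of five copies of $\mathsf L(2)$.

Now $\mathsf L(2)\otimes\mathsf L(2)=\mathsf L(4)\oplus\mathsf L(2)\oplus\mathsf L(0)$. By the relations above, $[M,M]$ has no $\mathsf L(4)$-component, and its $\mathsf L(2)$-component lies in $M$. Thus $M+\fc(\s)$ is a proper subalgebra containing $\m_\nu$ and $z$.
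\end{proof}

This proves Theorem~\ref{main}(ii). If $\m_\nu$ is the Lie algebra of a smooth subgroup, then its identity component has type $\A_1\A_1$, and Lemma~\ref{index}(ii) gives $\nu\in\F_5$. This proves (iii). Conjugation preserves the unordered pair of indices of the two simple ideals, which gives the ``only if'' part of (i). The converse is proved at the end of \S\ref{forms}.

\section{Maximal subalgebras with classical socles}

\subsection{Normal forms}\label{forms}
In this subsection, degrees and $\p$ refer to the cocharacter $\tau$ of $e_3$. Put $\Omega=\mathrm dx_1\wedge\mathrm dx_2$.

\begin{lemma}\label{pair}
Let $u\in\N\cap\g_{e_3}$ with $u\notin\p$. Suppose that $e_3$ and $u$ are weight vectors for a toral subalgebra $\ft$, with linearly independent weights $\alpha,\beta$. Then some $g\in G$ satisfies $ge_3=e_1$ and $gu=e_2$, and makes $e_3$ a weight vector for $g\ft$. The weights of $g\ft$ on $\fc(F)$ are $-\alpha-\beta$, on $e_3$, together with $\alpha+j(\alpha+\beta)$ and $\beta+j(\alpha+\beta)$ for $j\in\F_5$.
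\end{lemma}

\begin{proof}
We first conjugate $u$ to $e_1$ under $G_{e_3}$. Using $C$, write $u=e_1+u_j+\cdots$, where $j\ge0$ and the dots have higher degree. The component of degree $j-4$ in $u^{[5]}=0$ gives $(\ad e_1)^4u_j=0$. By (R5), the kernel of $(\ad e_1)^4$ on $\g_{e_3}$ is
\[
[e_1,\g_{e_3}]\oplus k\,x_2^4\del_1\oplus k\,x_1^3x_2^4\del_3.
\]
A term in the first summand can be removed by (N4). A term in the third has degree $9$, and can be removed by $U_{e_3}$, by (N3).

The second summand does not occur. Indeed, for $t\in\ft$, the Lie derivative along $\bar t$ multiplies the closed form $i_{\bar u}\Omega$ by $(\alpha+\beta)(t)$. By Cartan's formula this form is exact, so it has no term $x_2^4\,\mathrm dx_2$. By induction on $j$ we reach $u=e_1$. By Lemma~\ref{E}(ii) we can then move the pair to $(e_1,e_2)$.

Now $\ft\subset\Lie(T)+\fc(F)$. By (R4), $\ft$ has weight $-\alpha-\beta$ on $\fc(F)/\fb$, and the other listed weights on $\fb$. So there is a weight vector $D\in e_3+\fb$. Zero is not a weight of $\fc(F)$, so $D^{[5]}=0$. Thus $D$ lies in the variety $Z=(e_3+\g_{\le1})\cap\N$.

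Let $U^-$ be the unipotent radical of $P(-\tau)$. We claim that $Z=U^-e_3$. The tangent space of $Z$ at $e_3$ lies in $\g_{\le1}\cap\ker(\ad e_3)^4$. As $\ad e_3$ has $50$ Jordan blocks, at most two have size less than $5$. So the tangent space has dimension at most $\dim[e_3,\g_{<0}]+2=\dim U^-$. The stabiliser of $e_3$ in $U^-$ is finite, so the orbit is a neighbourhood of $e_3$ in $Z$. The action $x\mapsto s^2\tau(s^{-1})x$ preserves the orbit and contracts $Z$ to $e_3$. The claim follows.

An element of $U^-$ taking $D$ to $e_3$ takes $e_i$, for $i=1,2$, into $\g_{e_3}\cap(e_i+\g_{\le-2})=\{e_i\}$.
\end{proof}

\begin{prop}\label{normal}
Let $(e,h,f)$ and $(e',h',f')$ be commuting $\fsl_2$-triples with $h,h'$ toral, $e=e_3$ and $e'\in\N\setminus\p$. Then the ordered pair of subalgebras which they span is conjugate to $(\s_\nu,\s'_\nu)$ for some $\nu\in k$.
\end{prop}

\begin{proof}
By Lemma~\ref{pair} we may assume $e=e_1$, $e'=e_2$ and $h,h'\in\Lie(T)+E$. Since $[h,h']=0$, there is $s\in k$ such that $h\in h_1+ke_1$ and $h'\in h_2+ke_2$, where $h_1,h_2$ are given by \eqref{def} with $y=s+x_3$. Changing the triples by automorphisms of their spans, we may assume $h=h_1$ and $h'=h_2$. Using $\tau$ and rescaling the triples, we may also assume $s\in\{0,1\}$.

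The relations $[e_1,f]=h_1$ and $[e_2,f]=0$ determine $f$ modulo $\fc(F)$. The only line in $\fc(F)$ of the same weight as $f$ is $ky^4\del_2$. So $f$, and likewise $f'$, has the form \eqref{def}. Formula \eqref{ff} holds for either value of $s$. As $\hbar\ne0$, it forces $s=1$ and $b=a+2\hbar$.
\end{proof}

By Lemma~\ref{E}(ii), the proposition applies to a conjugate of the pair $(\s'_\nu,\s_\nu)$. Comparing indices shows that $\m_\nu$ is conjugate to $\m_{3-\nu}$. The proof of Theorem~\ref{main} is complete.

\subsection{Root elements outside $\OO$}\label{tame}
From now on $\m$ is as in Theorem~\ref{class}. It is semisimple and restricted, and it embeds in $\Der(\Soc\m)$. Each simple ideal $I$ is a restricted subalgebra of $\g$, and $\m=\n(I)$. By a \emph{root element} we mean a long root vector $e$ of some $I$. Root elements lie in $\N$ and span the socle.

Each root element belongs to a triple $(e,h,f)$ which defines a grading $I=\bigoplus_{j=-2}^2I_j$, with $I_2=ke$. If $I\not\cong\fsl_2$, then $I_{\pm1}$ generate $I$, we have $I_1=[e,I_{-1}]$, and the pairing $I_1\times I_1\to ke$ is nondegenerate. If $I\cong\fsl_2$, then $\m=I\oplus\m'$, where $\m'=\fc(I)$.

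\begin{lemma}\label{top}
Suppose $I\cong\fsl_2$. Let $\lambda\ne0$ be a cocharacter such that $e,h$ and $\m'$ lie in $\p(\lambda)$, and $f\in\g_{\ge-d}$. Then $\tp(\lambda)<4d$.
\end{lemma}

\begin{proof}
Otherwise $M=\sum_{j\le4}(\ad f)^j\g(\tp(\lambda))$ is an $\m$-submodule of $\g$ inside $\p(\lambda)$. It generates a proper subalgebra normalised by $\m$. Since $\g$ is simple and $\m$ is maximal, $M$ is an ideal of $\m$. As $\m\not\subset\p(\lambda)$, we have $f\notin M$, and so $[I,M]=0$. Then $M=\g(\tp(\lambda))$ is an abelian ideal of $\m$, a contradiction.
\end{proof}

\begin{prop}\label{integ}
If $e\in I$ is a root element and $e\notin\OO$, then $U_e$ normalises $\m$.
\end{prop}

\begin{proof}
Grade $\g$ by the cocharacter $\tau$ of $e$. We have $(\ad e)^2I=ke$, and $\ad e$ is injective on $\g_{<0}$. Hence $I\subset\g_{\ge-2}$. By (N3), $U_e$ acts on $\g_{\ge d}$ by truncated exponentials of $\ad e$ whenever $d+10>\tp(\tau)$. So $U_e$ normalises $I$ if $\tp(\tau)\le7$.

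Suppose $\tp(\tau)=8$. Then $I\not\cong\fsl_2$, by Lemma~\ref{top} and (N1). It suffices to show that $I_{-1}\subset\g_{\ge-1}$, because $U_e$ then maps the generators $I_{\pm1}$ into $I$. Equivalently, we must show that $u_0=0$ for all $u\in I_1$. These components $u_0$ form a nil subalgebra of
\[
\z=\g_e(0)\cap[e,\g]=(\ad e)^4\g(-8),
\]
the sum of the socles of the summands $\mathsf T(8)$. For the labels $\A_4$, $\A_4\A_1$ and $\A_4\A_1^2$, the space $\z$ is the centre of $\fsl_5$. This is toral, and we are done.

For the other two labels write $e=e'+e''$. Here $e'$ has type $\A_4\A_2$ in a subalgebra of type $\E_7$, and $e''$ lies in the commuting $\A_1$. The degree $-8$ part of this $\E_7$ already has dimension $3$. So $\z$ is the copy of $\fsl_2$ in $\E_7$ that centralises the triple $(e',h',f')$. Since $\kappa(f',e)=24\ne0$, we have $e\notin[\z,\g]$.

Suppose $u_0\ne0$ for some root vector $u\in I_1$, and choose a root vector $v\in I_1$ with $[u,v]=e$. For $\A_4\A_2$ the grading is even, so $e=[u_0,v_2]+[u_2,v_0]\in[\z,\g]$, a contradiction.

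For $\A_4\A_2\A_1$ we have $\g_e(0)=\z$. The Cartan subalgebra of $I$ has dimension at least $2$ and projects injectively to $kh_\tau\oplus\z$. So it contains an element $t\in h_\tau+\g_{\ge1}$. The eigenvalue of $t$ on $u$ is $0$, and hence its eigenvalue on $v$ is $2$. Thus $v_0=v_1=0$ and $e=[u_0,v_2]$, again a contradiction.
\end{proof}

\subsection{Root elements in $\OO$}
We now assume that $e=e_3$ is a root element of a simple ideal $I$. Degrees refer to $\tau$, and we use the homomorphism $z\mapsto\bar z$ of (R5).

\begin{prop}\label{rank}
$I\cong\fsl_2$.
\end{prop}

\begin{proof}
Suppose not, so that $I_1\ne0$. We have $I_1\subset\g_e$, and $h$ acts on $I_1$ as the identity.

(a) Suppose first that $I_1\subset\p$. Write $H_g$ for the Hamiltonian field of $g\in k[x_1,x_2]$. By (R5), $\g_e(0)$ and $\g_e(1)$ consist of the $H_g$ with $g$ quadratic and cubic respectively. As a $\g_e(0)$-module, $\g_e(2)=ke\oplus\mathsf L(4)$. The $e$-component of the bracket is thus an invariant pairing on $\g_e(1)$.

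The image of $I_1$ in $\g_e(0)$ is a nil subalgebra, so has dimension at most $1$. We can therefore choose $u,v\in I_1$ with $[u,v]=e$ and $v_0=0$. If $u_0=0$, then $[u_1,v_1]=e$. So $u_1,v_1$ come from linearly independent binary cubics with zero Jacobian. Their ratio would be a nonconstant fifth power of degree at most $3$, which is impossible.

Hence we may assume $u_0=H_{x_1^2}$. The degree $1$ component of $[u,v]=e$ gives $v_1\in kH_{x_1^3}$. The degree $2$ component shows that $u_1$ pairs nontrivially with $v_1$. So $v_1\ne0$ and $u_1$ involves $H_{x_2^3}$.

Now use $[h,u]=u$. In degree $-1$ it gives $h_{-1}\in k\del_2$. In degree $0$, the coefficient of $H_{x_2^2}$ gives $h_{-1}=0$. So $h_0=h_\tau+s$, where $s\in\g_e(0)$ multiplies $x_1$ by a scalar $\sigma$ with $2\sigma=1$. But $[h,v]=v$ gives $1+3\sigma=1$, a contradiction.

(b) So some $u\in I_1$ lies outside $\p$, which means that $\bar u$ does not vanish at the origin. Let $v\in I_j\cap\g_e$, with $j\in\{0,1\}$ and $[u,v]\in ke$. The fields $\bar u,\bar v$ commute and are divergence-free, so $\Omega(\bar u,\bar v)$ is constant. Applying $\bar h$ gives $(3+j)\,\Omega(\bar u,\bar v)=0$. Hence $\bar v=g\bar u$ for a function $g$ with $\bar u(g)=0$. Any two fields of this form commute.

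If $I\not\cong\fsl_3$, then $I_1$ is a sum of nontrivial simple modules for $[I_0,I_0]$. It is spanned by highest weight vectors for the various Borel subalgebras, so we may take $u$ to be one of these. Then $u=[v,v']$, where $v\in I_0$ is a root vector commuting with $u$, and $v'\in I_1$. So $\bar u=[\bar v,\bar v']=0$, a contradiction.

(c) Thus $I\cong\fsl_3$, and we may take $u$ to be a root vector. Apply Lemma~\ref{pair} to $e$, $u$ and the Cartan subalgebra of $I$. After conjugation, $F$ is the nilradical of a parabolic subalgebra $\fk$ of $I$. Since $\fc(F)$ is solvable, there is no other simple ideal, and $\m=I$.

The two root vectors of the Levi factor of $\fk$ send $e_3$ to elements of $\fc(F)$ of weights $-2\alpha$ and $-2\beta$. These weights do not occur in $\fc(F)$, so $\fk$ normalises $ke_3$. It follows that
\[
\fk=F\oplus\fsl(F)\oplus k(x_1\del_1+x_2\del_2-2y\del_3),\qquad y=s+x_3,
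\]
for some $s\in k$. The last two summands form a Levi subalgebra of $I$.

Put $\Theta=x_1\del_1+x_2\del_2-3y\del_3$. Compare with the standard action of $\fsl_3$ by projective vector fields. This shows that the opposite nilradical has a basis $w_1,w_2$ with $[\del_i,w_j]=\delta_{ij}\Theta+x_j\del_i$. Hence $w_j\in x_j\Theta+\fc(F)$, and in fact $w_j\in x_j\Theta+\fb$ by $\fsl(F)$-weights.

Put $r_i=y^3\del_i$ for $i=1,2$, and $r_3=y^3\Theta$. For $i,j\le2$ we find
\[
[r_i,w_j]=\delta_{ij}r_3,\qquad[\del_i,r_j]=0,\qquad[\del_i,r_3]=r_i,
\]
with no correction terms, since the values of $d_1+d_2$ add up to at most $0$. The element $r_3=[r_2,w_2]$ commutes with $w_1$ and $r_1$, because $r_2$ and $w_2$ do. In the same way it commutes with $w_2$ and $r_2$. So $\langle r_1,r_2,r_3\rangle$ is an abelian subalgebra normalised by $\m$. By maximality it is an ideal of $\m$, a contradiction.
\end{proof}

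\begin{prop}\label{last}
$\m$ is conjugate to $\m_\nu$ for some $\nu\in k$.
\end{prop}

\begin{proof}
We have $\m=I\oplus\m'$ with $\m'\subset\g_e$. Suppose that a root element $e'$ of a second simple ideal $I'$ lies outside $\p$. By Lemma~\ref{pair}, the pair $(e,e')$ is conjugate to $(e_1,e_2)$. So $e'\in\OO$, and $I'\cong\fsl_2$ by Proposition~\ref{rank}. Since $\fc(F)$ is solvable, $\m=I\oplus I'$. Proposition~\ref{normal} now gives the result.

It remains to exclude the case $\Soc(\m')\subset\p$. If $\m'\ne0$, its socle embeds in $\g_e(0)\cong\fsl_2$. So $\m'$ equals its socle and maps onto $\g_e(0)$, and $[h,\m']=0$ forces $h\in\p$. Whenever $h$ and $\m'$ lie in $\p$, the relation $[e,f]=h$ and (N1) give $f\in\g_{\ge-2}$. As $\tp(\tau)=9$, this contradicts Lemma~\ref{top}.

So $\m'=0$, and we may assume $h_{-1}=\gamma\del_1$ with $\gamma\ne0$. Write $\bar h(x_2)\equiv\sum_{j=1}^4c_jx_1^j$ modulo $x_2$. Applying (N4) to multiples of $x_1^{j+1}\del_2$ for $j=1,2,3$ in turn, we arrange that $c_1=c_2=c_3=0$. The constant term of $\bar h^5(x_2)$ is then $4!\,\gamma^4c_4$. As $\bar h^5=\bar h$, we also get $c_4=0$.

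Now take $\lambda=(0,-1,1)$. The part of $\n(ke)$ of negative $\lambda$-degree is $k[x_1]\del_2$, and it has degree $-1$. Therefore $h\in\p(\lambda)$. Since $e$ has $\lambda$-degree $1$ and $[e,f]=h$, the components of $f$ of $\lambda$-degree less than $-1$ lie in $\g_e$, and so vanish. But $x_2^4\del_3\in\g(\lambda,5)$, which contradicts Lemma~\ref{top} with $d=1$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{class}}
If some root element of $\m$ lies in $\OO$, then $\m$ is conjugate to some $\m_\nu$ by Proposition~\ref{last}. Proposition~\ref{nonmax} gives $\nu\notin\F_5$.

Otherwise, let $M=N_G(\m)^\circ$. By Proposition~\ref{integ}, $M$ contains $U_e$ for every root element $e$. Hence
\[
\Soc\m\subset\Lie(M)\subset\m\subset\Der(\Soc\m).
\]
So $\Lie(M)$ has no nonzero solvable ideal, and its socle is $\Soc\m$. Thus $M$ is semisimple, and $\Lie(M)$ is isomorphic to the Lie algebra of the adjoint group of $M$. For $p>3$ the latter is the full derivation algebra of its socle \cite[Lemma~2.7]{BGP}. Therefore $\Lie(M)=\m$, and the maximality of $\m$ makes $M$ a maximal connected subgroup of $G$. The two cases exclude each other by Theorem~\ref{main}(iii).\qed

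\end{document}
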